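# The stochastic phase-locking bifurcation: a universal spectrum and a logarithmic shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-noise spectrum of the firing-phase operator of a periodically forced integrate-and-fire oscillator across the onset of $p/q$ phase locking. The results hold for general noisy circle diffeomorphisms. In a parameter window of width $\varepsilon^{4/3}$, the rescaled eigenvalues converge to those of a universal operator. We compute its periodic spectrum exactly at the bifurcation point, and prove that it has no nonzero real periodic eigenvalue at any parameter value. The change of the second eigenvalue from complex to real, used in the applied literature to define a stochastic bifurcation, therefore does not occur in this window. Under a generic Schwarzian condition, it occurs inside the locked region, at distance asymptotic to an explicit constant times $(\varepsilon^2\log(1/\varepsilon))^{2/3}$.

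## 1. Introduction

The firing phases of a periodically forced neuron with noise of size $\varepsilon$ form a Markov chain on the circle. Doi, Inoue and Kumagai [5] proposed to define a *stochastic bifurcation* of such a chain as an abrupt change of the leading eigenvalues of its transition operator from complex to real. Spectral criteria of this kind were studied numerically by Tateno and Jimbo [14], Yamanobe [15] and others.

The main rigorous results concern a fixed hyperbolic parameter. Mayberry [11] treated Gaussian perturbations of circle maps, and Baxendale and Mayberry [1] treated integrate-and-fire oscillators. They identified limiting *pseudoeigenvalues* in terms of the multipliers of periodic orbits. Borisyuk and Rassoul-Agha [2] related the geometry of the spectrum to stochastic locking and quasiperiodicity.

At a saddle-node, the time scale $\varepsilon^{-2/3}$ and the parameter scale $\varepsilon^{4/3}$ are classical [7, 13]. Giacomin and Merle [8] proved a scaling limit for the transit times of diffusions. To my knowledge, no previous result describes the spectrum through the bifurcation or locates the complex-to-real transition. This paper does both.

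### Setting

Let $f=f_\mu:\mathbb R\to\mathbb R$ be smooth in $(\mu,\theta)$, with $f'>0$ and $f(\theta+1)=f(\theta)+1$. Let $\sigma=\sigma_\mu>0$ be smooth and $1$-periodic. Let $T=T_{\varepsilon,\mu}$ be the transition operator, on bounded measurable functions, of a Markov chain $\Theta_n$ on $\mathbb S=\mathbb R/\mathbb Z$. We assume the following.

**(H1)** Given $\Theta_0=\theta$, we have $\Theta_1=f(\theta)+\varepsilon Z \pmod 1$, where, uniformly in $\theta$ and in small $\mu,\varepsilon$,
$$\int e^{cz^2}\,\big|\mathrm{Law}(Z)-N(0,\sigma(\theta)^2)\big|(dz)\le C\varepsilon .$$

**(H2)** For coprime integers $p$ and $q\ge1$, put $F=F_\mu=f_\mu^q-p$. Then $F_0(\theta)\ge\theta$, with equality on exactly one periodic orbit. At a point $\theta_0$ of this orbit,
$$A:=\partial_\mu F_\mu(\theta_0)|_{\mu=0}>0,\qquad B:=\tfrac12F_0''(\theta_0)>0 .$$

Section 2 verifies (H1) for integrate-and-fire oscillators. Up to reflections, (H2) describes a generic endpoint of a locking interval, with locking for $\mu<0$. Set
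$$\Sigma_\mu(\theta)^2=\sum_{i=0}^{q-1}\sigma(f^i\theta)^2\big[(f^{q-1-i})'(f^{i+1}\theta)\big]^2,\qquad \Sigma=\Sigma_0(\theta_0),$$
$$h=\big(\tfrac12B^2\Sigma^2\varepsilon^2\big)^{1/3},\qquad a=AB\mu/h^2 .$$

The limit operator is the generator of the noisy quadratic integrate-and-fire neuron,
$$L_a=\partial_x^2+(x^2+a)\partial_x .$$
With $x=\tan(\varphi/2)$, it has smooth $2\pi$-periodic coefficients in $\varphi$. For a root of unity $\zeta$, let $\mathrm{Sp}(a,\zeta)$ be the list of eigenvalues of $-L_a$, with algebraic multiplicity, on smooth functions satisfying $u(\varphi+2\pi)=\zeta u(\varphi)$.

### Results

**Theorem 1 (universality).** *Assume (H1) and (H2), and let $\varepsilon\to0$ and $a\to a_*\in\mathbb R$. Let $K>0$ differ from $\operatorname{Re}E$ for all $E\in\mathrm{Sp}(a_*,\zeta)$, $\zeta^q=1$. Eventually, the spectrum of $T$ in $\{|\lambda|\ge e^{-Kh/q}\}$ consists exactly, with algebraic multiplicities, of the eigenvalues*
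$$\zeta^p\exp\Big(-\frac hq\big(E+o(1)\big)\Big),\qquad \zeta^q=1,\quad E\in\mathrm{Sp}(a_*,\zeta),\quad \operatorname{Re}E<K .$$

**Theorem 2 (the universal spectrum).**

*(a) For every real $a$, the list $\mathrm{Sp}(a,1)$ is infinite, and its only real element is the simple eigenvalue $0$. Apart from this one, all elements of every $\mathrm{Sp}(a,\zeta)$ have positive real part.*

*(b) Let $\kappa_1<\kappa_2<\cdots$ be the eigenvalues of $-\frac14\Delta+|\mathbf z|^4$ on radial functions in $L^2(\mathbb R^4)$. Then*
$$\mathrm{Sp}(0,1)=\{0\}\cup\{e^{\pm i\pi/3}\kappa_n:n\ge1\},$$
*and all these eigenvalues are simple.*

*(c) As $a\to-\infty$, the nonzero elements of $\mathrm{Sp}(a,1)$ with least real part form a pair $E,\bar E$ with*
$$\operatorname{Re}E\sim2|a|^{1/2},\qquad |\operatorname{Im}E|=\exp\big(-\tfrac43|a|^{3/2}+O(|a|^{3/4})\big).$$

In particular, the spectral gap of $T$ has exact order $\varepsilon^{2/3}$ when $a$ is bounded.

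Let $\lambda_2$ be an eigenvalue of $T$ of largest modulus among those with $\lambda\ne1$ and $|\arg\lambda|\le\pi/q$. For $q=1$ it is the usual second eigenvalue. Let $\mathcal S=F_0'''(\theta_0)-\frac32F_0''(\theta_0)^2$ be the Schwarzian derivative at the parabolic point.

**Theorem 3 (the stochastic bifurcation point).** *Assume (H1) and (H2), fix $a_1>0$, and write $\Lambda=\log(1/\varepsilon)$. There are $C,\varepsilon_0,\mu_0>0$ such that the following hold for $\varepsilon<\varepsilon_0$.*

*(i) If $-(\frac12\Lambda-C\sqrt\Lambda)^{2/3}\le a\le a_1$, then $\lambda_2$ is not real.*

*(ii) If $\mathcal S\ne0$, $\mu\ge-\mu_0$ and $a\le-(\frac12\Lambda+C\sqrt\Lambda)^{2/3}$, then $\lambda_2$ is real and simple.*

*Thus, when $\mathcal S\neq0$, a change between complex and real occurs in the range $\mu\ge-\mu_0$, $a\le a_1$, and every such change is located at*
$$\boxed{\ \mu=-\frac1{AB}\Big(\frac{B^2\Sigma^2}{4}\,\varepsilon^2\log\frac1\varepsilon\Big)^{2/3}\big(1+O(\Lambda^{-1/2})\big).\ }$$

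The mechanism is as follows. The normal form generates Möbius maps, so $L_a$ does not mix positive and negative frequencies. This forces an exponentially small imaginary splitting of the two slow modes. The Schwarzian breaks the symmetry and produces a real splitting of polynomial size. The transition occurs where the two splittings balance.

The condition $\mathcal S\ne0$ cannot be dropped from (ii). If $f_\mu$ is a Möbius map of the unit circle and $Z$ is exactly $N(0,1)$, then $T$ preserves both Hardy spaces. No real eigenvalue other than $0$ or $1$ can then be simple.

We do not claim that the transition is unique within the error window, and we do not treat discontinuous firing maps. Section 8 shows that, for a fixed hyperbolic diffeomorphism, the pseudoeigenvalues of [1, 11] are limits of true eigenvalues.

Throughout, $c,C$ denote positive constants that may change from line to line, and $\langle y\rangle=\sqrt{1+y^2}$.

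## 2. Integrate-and-fire oscillators

The estimate in (H1) is stable, after decreasing $c$, under a smooth change of the target variable with bounded derivatives and derivative bounded below. Indeed, such a change replaces $Z$ by a bi-Lipschitz function $kZ+O(\varepsilon Z^2)$ with derivative $k+O(\varepsilon |Z|)$. Compared with the linear map, this alters a Gaussian density by at most $C\varepsilon e^{-cz^2}$.

Replacing a standard deviation $\sigma(\theta+\varepsilon Z)$ by $\sigma(\theta)$ likewise costs $O(\varepsilon)$. By induction on the number of steps,
$$Q:=T^q\ \text{ satisfies (H1), with $F$ and $\Sigma_\mu$ in place of $f$ and $\sigma$.}\tag{1}$$

Now let $dX=(-\gamma X+I(t))\,dt+\varepsilon\,d\mathcal W_t$ with $\gamma\ge0$. The process fires on reaching $g(t)$ and is reset to $g_{\rm r}(t)<g(t)$. The functions $I,g,g_{\rm r}$ are $1$-periodic and smooth in $(\mu,t)$.

**Proposition 4.** *If $I-\gamma g-g'>0$ and $I-\gamma g_{\rm r}-g_{\rm r}'>0$, then the deterministic firing map is a smooth diffeomorphism, and the firing phases satisfy (H1).*

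For fixed $\mu$, the estimate follows from [1, Theorem 1 and Proposition 2]. We give a short proof that is uniform in $\mu$.

*Proof.* Let $\bar X$ be the noiseless solution reset at time $\theta$. Use the clock $u(t)=\int_\theta^te^{2\gamma(t'-\theta)}dt'$. Firing occurs when $\varepsilon$ times a standard Brownian motion hits the boundary
$$\Gamma(u(t))=e^{\gamma(t-\theta)}\big(g(t)-\bar X(t)\big).$$
The $t$-derivative of the right side is $-e^{\gamma(t-\theta)}(I-\gamma g-g')$. Hence $\Gamma$ has a unique zero $u_0=u(f(\theta))$, and $\Gamma'\le-c$ on $[0,u_0+1]$. Implicit differentiation gives
$$f'(\theta)=e^{-\gamma(f(\theta)-\theta)}\frac{(I-\gamma g_{\rm r}-g_{\rm r}')(\theta)}{(I-\gamma g-g')(f(\theta))}>0 .$$

Let $n_v$ be the $N(0,v)$ density. The hitting density $\pi$ satisfies Durbin's equation [6]:
$$\pi(u)=k(u,0,0)-\int_0^uk(u,r,\Gamma(r))\,\pi(r)\,dr,$$
$$k(u,r,z)=\Big(\frac{\Gamma(u)-z}{u-r}-\Gamma'(u)\Big)\,n_{\varepsilon^2(u-r)}(\Gamma(u)-z).$$
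We have $|k(u,r,\Gamma(r))|\le C\varepsilon^{-1}(u-r)^{1/2}e^{-c(u-r)/\varepsilon^2}$. So for small $c_1$, the integral operator has norm $O(\varepsilon^2)$ on $L^1([0,u_0+1],e^{c_1(u-u_0)^2/\varepsilon^2}du)$.

By Taylor expansion at $u_0$, the term $k(u,0,0)$ is within $O(\varepsilon)$ in this space of the $N(u_0,\varepsilon^2u_0/\Gamma'(u_0)^2)$ density. Firing after $u_0+1$ has probability at most $e^{-c/\varepsilon^2}$. On that event, choose the representative of the phase with $|\varepsilon Z|\le1$. Changing back to the clock $t$ gives (H1). ∎

**Example.** In the model of [14], $I$ is constant, $\gamma>0$, $g_{\rm r}=0$ and $g=1+k\sin2\pi t$. Suppose that
$$k_0:=1-\tfrac I\gamma(1-e^{-\gamma})>0,\qquad I-\gamma>k_0\sqrt{\gamma^2+4\pi^2}.$$
This holds for the values $I=1$, $\gamma=1/12.8$ of [1, Example 1]. With $p=q=1$,
$$F^{-1}(t)=t+1+\gamma^{-1}\log(1-\gamma g(t)/I).$$
So (H2) holds with $\mu=k_0-k$, $\theta_0=3/4$ and
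$$A=e^\gamma/I,\qquad B=2\pi^2k_0A,\qquad \Sigma^2=(e^{2\gamma}-1)/(2\gamma I^2).$$
Since $F^{-1}(t)-t$ is even about $3/4$, we get $\mathcal S=6B^2\ne0$. All three theorems therefore apply.

## 3. The limit operator

In the angle $\varphi$ we have $L_a=X_1^2+X_0$, where
$$X_1=(1+\cos\varphi)\partial_\varphi,\qquad X_0=\big(1-\cos\varphi+a(1+\cos\varphi)\big)\partial_\varphi .$$
Where $X_1$ vanishes, $[X_0,[X_0,X_1]]$ does not. By Hörmander's theorem [9], $L_a+E$ is hypoelliptic, and the Markov semigroup $P_t=e^{tL_a}$ on $\mathbb R/2\pi q\mathbb Z$ has a smooth kernel for $t>0$.

Thus $P_t$ is compact, and its generalized eigenfunctions for nonzero eigenvalues are smooth. These eigenvalues are the numbers $e^{-tE}$ with $E\in\mathrm{Sp}(a,\zeta)$, $\zeta^q=1$.

**Proof of Theorem 2(a).** Since $P_t$ is a contraction, $\operatorname{Re}E\ge0$, and there is no Jordan block at $E=0$. Suppose $\operatorname{Re}E=0$. Evaluating $P_1u=e^{-E}u$ at a maximum of $|u|$ shows that $u$ is a nonzero constant on an interval, so $E=0$. On each period $u_x$ is then a multiple of $e^{-x^3/3-ax}$, and boundedness makes $u$ constant.

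By Lidskii's theorem, $\sum_{E\in\mathrm{Sp}(a,1)}e^{-tE}$ is the integral of the kernel of $P_t$ over the diagonal (take $q=1$). This dominates the trace of the semigroup killed outside $|x|<1$, which diverges as $t\to0$. Hence $\mathrm{Sp}(a,1)$ is infinite.

Now let $u$ be a periodic eigenfunction with $E\ne0$, and put $v=u_x\not\equiv0$. Then $v=O(x^{-2})$, $v\in H^1(\mathbb R)$, $\int v\,dx=0$, and
$$v''+((x^2+a)v)'+Ev=0 .\tag{2}$$
The Wronskian of two $H^1$ solutions of (2) is integrable and is a multiple of $e^{-x^3/3-ax}$. It therefore vanishes, so $H^1$ solutions are unique up to scalars.

Write $v(x)=\int w(k)e^{ikx}dk$. Then $w\in H^1$, $w(0)=0$, and
$$-k^2w+ik(aw-w'')+Ew=0 .\tag{3}$$
The function $w_+=w\mathbf 1_{k>0}$ belongs to $H^1$ and solves (3) away from $0$. It also solves (3) across $0$. Indeed, for a test function $\psi$ cut off smoothly at scale $\eta$, the derivative $(k\psi)'$ is bounded uniformly in $\eta$, so $\int w_+'(k\psi)'\,dk\to0$ as $\eta\to0$.

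Thus the positive-frequency part of $v$ is an $H^1$ solution of (2), and hence a multiple of $v$. We conclude that
$$\text{$w$ is supported in $[0,\infty)$ or in $(-\infty,0]$.}\tag{4}$$
If $E$ were real, we could take $u$ real, and (4) would give $v=0$. ∎

**Proof of Theorem 2(b).** The reduction by Fourier transform to a radial quartic oscillator is in the spirit of Buslaev and Grecchi [3].

After complex conjugation, we may assume that $w$ is supported in $[0,\infty)$. There $w''=(ik-iE/k)w$. Since $w(0)=0$, the function $w$ is the entire Frobenius solution. Substituting $k=e^{-i\pi/6}r$ gives
$$-w_{rr}+rw=\kappa w/r,\qquad \kappa=e^{i\pi/3}E .\tag{5}$$
By Liouville–Green asymptotics [12, Ch. 6], equation (5) has a solution asymptotic to $r^{-1/4}\exp(-\frac23r^{3/2})$ throughout $|\arg r|\le\pi/6$. On each ray in this sector, every independent solution is unbounded.

So $w$ is bounded for $k>0$ if and only if it decays for $r>0$. Equivalently, $w(r)/r$ with $r=|\mathbf z|^2$ is a radial eigenfunction of $-\frac14\Delta+|\mathbf z|^4$ with eigenvalue $\kappa$.

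Conversely, given such a $w$, let $u=\int_0^\infty w(k)e^{ikx}\,dk/(ik)$. Its derivative solves (2), so after adding a constant we have $(L_0+E)u=0$ on $\mathbb R$. By the Riemann–Lebesgue lemma, $u$ is continuous on the circle.

The equation also holds across $\varphi=\pi$ in the sense of distributions. Indeed, a test function cut off there at scale $\eta$ satisfies $L_0^*\psi=O(1/\eta)$, while $u-u(\pi)\to0$. Hypoellipticity makes $u$ smooth.

Eigenspaces are one-dimensional by the Wronskian argument. Suppose that $(L_0+E)u_1=u$, and let $w_1$ be the transform of $\partial_xu_1$. Then
$$(ww_1'-w'w_1)'=iw^2/k\qquad(k>0).$$
The function $w_1$ is bounded and vanishes at $0$. Its equation gives $w_1'=O(|\log k|)$ at $0$ and polynomial growth at infinity. Hence $\int_0^\infty w^2\,dk/k=0$. Rotating the contour to $r>0$, where $w$ is a multiple of a real function, gives a contradiction. ∎

## 4. Estimates for the chain

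We work along a sequence $(\varepsilon,\mu)\to(0,0)$ in one of two regimes.

| Regime | Condition | $\nu$ | $\delta$ | $\alpha$ |
|---|---|---|---|---|
| I | $a\to a_*\in\mathbb R$ | $h$ | $1$ | $a$ |
| II | $a\to-\infty$ | $\sqrt{-AB\mu}$ | $(-a)^{-3/4}$ | $-1$ |

In both regimes $\nu\to0$ and $h^3=\delta^2\nu^3$, so $\varepsilon\asymp\delta\nu^{3/2}$. Put $\ell=\log(1/\nu)$ and
$$L=\delta^2\partial_y^2+(y^2+\alpha)\partial_y .$$
In regime II, the substitution $x=|a|^{1/2}y$ gives $L_a=|a|^{1/2}L$.

### Coordinates

List the lifted parabolic orbit in increasing order as $(\theta_j)_{j\in\mathbb Z}$, so that $f_0(\theta_j)=\theta_{j+p}$. Define $A_j,B_j,\Sigma_j$ at $\theta_j$ as in Section 1. Differentiating $F\circ f=f\circ F$ gives
$$A_{j+p}=f_0'(\theta_j)A_j,\qquad B_{j+p}=B_j/f_0'(\theta_j).$$
Hence $A_jB_j$ and $B_j^2\Sigma_j^2=\sum_{i=0}^{q-1}\sigma_0(\theta_i)^2B_{i+p}^2$ do not depend on $j$.

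Fix a smooth orientation-preserving $q$-fold covering $s:\mathbb S\to\mathbb R\cup\{\infty\}$ with $s=B_j(\theta-\theta_j)$ near each $\theta_j$. In regime II, the fixed points of $F$ lie at $s=\pm\nu+O(\nu^2)$. In that regime we change $s$ by $O(\nu)$ in $C^\infty$, keeping it affine near each $\theta_j$, so that they lie exactly at $\pm\nu$.

Let $\rho(\theta)=\nu+\operatorname{dist}(\theta,\{\theta_j\})$. Near the orbit, in the coordinate $s$,
$$\begin{aligned}
\text{I:}&\quad F(s)=s+s^2+a\nu^2+O(\rho^3),&& f(s)=s+O(\rho^2),\\
\text{II:}&\quad F(s)=s+(s^2-\nu^2)G(s),&& f(s)=s+O(|s^2-\nu^2|).
\end{aligned}\tag{6}$$
Here $G=1+O(\rho)$ and $G'=O(1)$. Also
$$\varepsilon^2\Sigma_\mu(\theta)^2s'(\theta)^2=2\delta^2\nu^3(1+O(\rho)).\tag{7}$$

Put $y=s/\nu=\tan(\varphi/2)$, with $\varphi$ lifted continuously. This identifies $\mathbb S$ with $\mathbb R/2\pi q\mathbb Z$, and
$$\partial_\theta\varphi\asymp\nu/\rho^2,\qquad \partial_\theta^k\varphi=O(\nu^{-k}).$$
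Let $b_0=2(y^2+\alpha)/(1+y^2)$. In regime II, $b_0=-2\cos\varphi$.

In regime I set $D=1$ and $\Phi=0$. In regime II set
$$D=\sqrt{1+\delta^{-2}\cos^2\varphi},\qquad \Phi=\frac1\delta\arcsin\frac{\sin\varphi}{\sqrt{1+\delta^2}},$$
so that $\partial_\varphi\Phi=\cos\varphi/(\delta^2D)$. In both regimes let $W=e^\Phi$. For $k=1,2$, the $k$th angular derivatives of $\Phi$ and $D$ are $O(\delta^{-k})$. Also $W^{\pm1}\le e^{C/\delta}$.

**Lemma 5.** *Let $b=\varphi\circ F-\varphi$. Then*
$$b=\nu b_0+O(\nu\rho\delta D),\qquad \varphi\circ f-\varphi-2\pi p=O(\nu\delta D),\tag{8}$$
*and in regime II the ratio $b/(\nu b_0)$ lies between two positive constants.*

*Suppose that $\log U$ is $C/\delta$-Lipschitz in $\varphi$ and that $|\partial_\varphi^ku|\le\delta^{-k}U$ for $1\le k\le4$. Then*
$$|Qu-u-\nu Lu|\le C\nu\rho\,D^4e^{C\nu D}\,U .\tag{9}$$

*Proof.* In a small fixed neighbourhood of the orbit, $F$ and $f$ move $y$ by $O(\rho\langle y\rangle)$. Thus $d\varphi/dy$ changes by a factor $1+O(\rho)$, and the first assertions follow from (6).

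Outside this neighbourhood, $\theta$, $F\theta$ and $f\theta$ stay a fixed distance from the orbit. There $\varphi$ is within $O(\nu)$ of the appropriate odd multiple of $\pi$, $\partial_\theta\varphi\asymp\nu$, $F\theta-\theta\asymp1$ and $\rho\asymp1$. The assertions follow again.

One step of $Q$ changes the angle by $\Delta=b+Y$, where $Y=\varphi(F\theta+\varepsilon Z)-\varphi(F\theta)$. We have
$$|\Delta|\le C\delta(\nu D+\sqrt\nu\,|Z|).$$
By (1), each moment of $Z$ equals the Gaussian moment up to $O(\varepsilon)$. Since $\varepsilon/\nu\asymp\delta\sqrt\nu$, Taylor expansion gives
$$\mathbb EY=\tfrac12\varepsilon^2\Sigma_\mu^2\,\varphi''(F\theta)+O(\delta^2\nu^2),\qquad \mathbb EY^2=\varepsilon^2\Sigma_\mu^2\,\varphi'(F\theta)^2+O(\delta^2\nu^2),$$
and $\mathbb EY^3=O(\delta^3\nu^2)$. Using (7) near the orbit and $\rho\asymp1$ elsewhere, we get
$$\mathbb E\Delta=\nu L\varphi+O(\nu\rho\delta D),\qquad \mathbb E\Delta^2=2\nu\delta^2(1+\cos\varphi)^2+O(\nu\rho\delta^2D^2),$$
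and $\mathbb E\Delta^3=O(\nu^2\delta^3D^3)$. Taylor's formula with fourth-order remainder gives (9). ∎

**Lemma 6.** *Fix $t>0$. In both regimes,*
$$\sum_{0\le m\le t/\nu}Q^m(\rho W)\le C\ell\,W .\tag{10}$$
*In regime II, if $m\nu\to t$ and $0\le r<q$, then*
$$T^{qm+r}(W^i)\le C\,W^ie^{-cD}\qquad(i=1,2).\tag{11}$$

*Proof.* Suppose that $H$ is periodic, $|\partial_\theta H|\le C/(\nu\delta)$, and $\partial_\theta H$ is $C/(\nu\delta)^2$-Lipschitz. Since $\varepsilon/(\nu\delta)\asymp\sqrt\nu$ and $\mathbb EZ=O(\varepsilon)$, a second-order expansion gives
$$Qe^H\le e^{H\circ F+C\nu},\qquad Te^H\le e^{H\circ f+C\nu}.\tag{12}$$

Define
$$\psi(\theta)=\frac1\ell\Big(\int_0^\theta\frac{d\theta'}{\rho(\theta')}-k\varphi(\theta)\Big),$$
where $k=O(\ell)$ is chosen to make $\psi$ periodic. Then $\psi$ is uniformly bounded and satisfies the hypotheses of (12).

We have $|F\theta-\theta|\le C\rho^2$ everywhere, $F\theta-\theta\ge c\rho^2$ when $\rho\ge C\nu$, and $|b|\le C\nu$. Hence $\psi\circ F-\psi\ge c\rho/\ell-C\nu$.

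In regime II, $|b|\le C\nu|\cos\varphi|$, so $\partial_\varphi\Phi$ changes by a factor $1+O(\nu)$ between $\varphi$ and $\varphi+b$. Since $b_0\,\partial_\varphi\Phi=-2(D-D^{-1})$, we obtain
$$\Phi\circ F-\Phi\le C\nu-c\nu D,\qquad |D\circ F-D|\le C\nu D .\tag{13}$$

In either regime, $W_1=We^{-\psi}\asymp W$ therefore satisfies
$$c\rho W_1/\ell\le W_1-e^{-C\nu}QW_1 .$$
Applying $e^{-Cm\nu}Q^m$ and summing over $m$ proves (10).

By (12) and (13), there is $\eta_0>0$ such that
$$Qe^{i\Phi-\eta D}\le e^{C\nu}e^{i\Phi-(\eta+c\nu)D}\qquad(0\le\eta\le\eta_0,\ i=1,2).$$
Iterating from $\eta=0$ gives (11) for $r=0$. By (8) and (12), each of the remaining $r$ steps costs a factor $e^{C\nu D}$, which is absorbed by decreasing $c$. ∎

## 5. Norm convergence and the proof of Theorem 1

We first define a limit state space $\mathcal X$, a semigroup $P_t$, a weight $W_\infty$ and a shift $S$.

**Regime I.** Let $\mathcal X=\mathbb R/2\pi q\mathbb Z$, $P_t=e^{tL_{a_*}}$, $W_\infty=1$ and $Su(\varphi)=u(\varphi+2\pi p)$. We identify $\mathbb S$ with $\mathcal X$ through $\varphi$, and write $\xi=y$.

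**Regime II.** Let $\mathcal X=\mathbb Z_q\times\{-,+\}\times\mathbb R$. On the line $(j,\pm)$, let $P_t$ have generator $\partial_\xi^2\pm2\xi\partial_\xi$, and let $W_\infty=e^{\mp\langle\xi\rangle}$. The shift $S$ replaces $j$ by $j+p$.

Embed $\mathbb S$ in $\mathcal X$ as follows. A point with $|\varphi-2\pi j|<\pi$ goes to $(j,\pm,\xi)$, where $\pm$ is the sign of $y$ (with $+$ at $0$) and
$$\xi=(y\mp1)/\delta .$$
Send the $q$ points with $y=\infty$ to the unused points $(j,-,2/\delta)$. With $w_\pm=e^{\pm1}W(\pm\pi/2)$, we have $W/w_\pm\to W_\infty$ locally uniformly on the lines $(j,\pm)$. Also $D\ge c\min(|\xi|,1/\delta)$.

In both regimes put
$$\hat T=W^{-1}TW,\qquad \hat P_t=W_\infty^{-1}P_tW_\infty ,$$
with $\hat T$ extended by zero off the image of $\mathbb S$. These operators act on the bounded measurable functions on $\mathcal X$. The operators $\hat T$ and $T$ have the same nonzero spectrum.

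In regime II, Mehler's formula shows that $x\mapsto\hat P_t(x,\cdot)$ is continuous in total variation and vanishes at infinity. So $\hat P_t$ is compact. Its decay rates $E$ are as follows, where $H_n$, $n\ge0$, are the Hermite polynomials.

- On a minus line, $E=2n$, with eigenfunction $H_n$ and eigenfunctional $e^{-\xi^2}H_n\,d\xi$.
- On a plus line, $E=2n+2$, with eigenfunction $e^{-\xi^2}H_n$ and eigenfunctional $H_n\,d\xi$.

These functionals separate the functions of size $O(W_\infty)$, because an exponentially decaying density is determined by its moments. Hence the list is complete and there are no Jordan blocks.

**Proposition 7.** *If $m\nu\to t>0$ and $0\le r<q$, then $\hat T^{qm+r}\to S^r\hat P_t$ in operator norm. In regime II, this statement and (11) also hold with $e^{\nu L}$ in place of $T$ and $q=1$.*

*Proof.* Let $x_n\to x$ in $\mathcal X$, where $n$ indexes our sequence.

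*Step 1: $Q^m(x_n,\cdot)\to P_t(x,\cdot)$ weakly.* In regime I, take a smooth $u$. The functions $P_{t'}u$ are bounded in $C^4$ for bounded $t'$. Write
$$Q^mu-P_{m\nu}u=\sum_{i<m}Q^i(Q-P_\nu)P_{(m-1-i)\nu}u .$$
By (9) and (10), this is $O(\nu\ell+|a-a_*|)$ uniformly.

In regime II, on compact subsets of $\mathcal X$, an increment of $\xi$ has mean $\pm2\nu\xi+o(\nu)$, variance $2\nu+o(\nu)$ and sub-Gaussian tails on the scale $\sqrt\nu$. The usual diffusion approximation theorem [4, Ch. 8] applies.

*Step 2: the convergence holds in total variation.* Let $\mathcal K\subset\mathcal X$ be compact and, in regime I, disjoint from $\{y=\infty\}$. Within $\xi$-distance $1$ of $\mathcal K$, one step of $Q$ is within $O(\varepsilon)$ in total variation of a Gaussian with mean $\xi+O(\nu)$ and variance $2\nu(1+O(\nu))$. This Gaussian has relative entropy $O(\nu)$ with respect to $N(\xi,2\nu)$.

Take $m'=\lfloor\tau/\nu\rfloor$ steps, with $0<\tau<\min(1,t)$. Compare with the Gaussian random walk, stopping both when they have moved distance $1$. We use $\varepsilon/\nu\to0$, the chain rule for relative entropy, Pinsker's inequality and Kolmogorov's maximal inequality. The result is
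$$\limsup_n\sup_{\xi\in\mathcal K}\|Q^{m'}(\xi,\cdot)-N(\xi,2\tau)\|_{\rm TV}\le C_{\mathcal K}\sqrt\tau .$$

Fix $\eta>0$. Since $P_t(x,\cdot)$ has a density, Step 1 lets us choose $\mathcal K$, and then $\tau$, such that $C_{\mathcal K}\sqrt\tau<\eta$ and eventually $Q^{m-m'}(x_n,\mathcal K)>1-\eta$. Then $Q^m(x_n,\cdot)$ is eventually within $O(\eta)$ of a mixture of the laws $N(\xi,2\tau)$, $\xi\in\mathcal K$.

Such mixtures form a precompact set in total variation. So the sequence $Q^m(x_n,\cdot)$ is precompact, and Step 1 identifies its limit.

By (8), one step of $T$ acts in the limit as the shift. Hence $T^{qm+r}(x_n,\cdot)\to S^rP_t(x,\cdot)$ in total variation.

*Step 3: weights and uniformity.* In regime I, compactness of $\mathcal X$ finishes the proof.

In regime II, (11) with $i=2$ bounds $W(\cdot)/W(x_n)$ in $L^2$ of the law $T^{qm+r}(x_n,\cdot)$. These ratios are thus uniformly integrable, and they converge locally uniformly on the line carrying the limit law. So the weighted kernels converge in total variation.

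If instead $x_n\to\infty$ in $\mathcal X$, both weighted kernels have mass tending to zero; for the chain this is (11) with $i=1$. Every sequence $x_n$ has a subsequence of one of these two kinds. This proves norm convergence.

*The diffusion.* For $H=i\Phi-\eta D$, with $i=1,2$ and $0\le\eta\le\eta_0$, differentiation gives $Le^H\le(C-cD)e^H$. The maximum principle then gives (11). In the coordinate $\xi$, the drift is $\pm2\xi+\delta\xi^2$. Girsanov's theorem, localized to compact sets, gives convergence in total variation. Step 3 is unchanged. ∎

**From norm convergence to eigenvalues.** Let $K>0$ avoid the real parts of the limiting decay rates. On the finite-dimensional spectral subspace of $\hat P_1$ for $\{|z|>e^{-K}\}$, write $\hat P_t=e^{-t\mathsf E_\infty}$. The matrix $\mathsf E_\infty$ commutes with $S$.

Put $m_1=\lfloor1/\nu\rfloor$. By standard perturbation theory [10, Ch. IV], the corresponding Riesz projection of $\hat T^{qm_1}$ converges in norm, and the rest of its spectrum stays in a strictly smaller disc.

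Apply this projection to a fixed basis of the limit subspace, and let $\mathsf T$ be the matrix of $\hat T$ in the resulting basis. Proposition 7 gives
$$\mathsf T^{qm+r}\to S^re^{-t\mathsf E_\infty}\quad\text{whenever }m\nu\to t>0 .$$
Applying this to $m+m_1$ and dividing by $\mathsf T^{qm_1}$ extends it to $t=0$. In particular $\mathsf T\to S$.

For a small fixed $t_0$, all the matrices $\mathsf T^{qm}$ with $m\le t_0/\nu$ therefore eventually lie within $1/4$ of the identity. By induction, $\log\mathsf T^{qm}=m\log\mathsf T^q$ for these $m$. Taking $m=\lfloor t_0/\nu\rfloor$, we obtain
$$\mathsf T\to S,\qquad \nu^{-1}\log\mathsf T^q\to-\mathsf E_\infty .\tag{14}$$

The two matrices on the left commute. So the spectrum of $T$ in $\{|\lambda|\ge e^{-K\nu/q}\}$ consists, with multiplicities, of the numbers
$$\omega\exp\big(-\nu(E+o(1))/q\big),\tag{15}$$
where $(\omega,E)$ runs over the joint eigenvalues of $(S,\mathsf E_\infty)$. The spectral projection of $\hat T$ for each such cluster converges in norm.

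In regime I, $S=\zeta^p$ on functions with $u(\varphi+2\pi)=\zeta u(\varphi)$. This proves Theorem 1. ∎

## 6. The slow pair of the model

Sections 6 and 7 take place in regime II. The limit eigenspace for $(\omega,E)=(1,2)$ is spanned by two functions:

- $\chi_-$ equals $\xi$ on the minus lines and $0$ on the plus lines;
- $\chi_+$ equals $e^{-\xi^2}$ on the plus lines and $0$ on the minus lines.

The dual eigenfunctionals are the averages over $j$ of
$$\frac2{\sqrt\pi}\int\xi e^{-\xi^2}u(j,-,\xi)\,d\xi\qquad\text{and}\qquad\frac1{\sqrt\pi}\int u(j,+,\xi)\,d\xi .\tag{16}$$

Apply Section 5 to $e^{\nu L}$. We obtain a row vector $\mathbf u=(u_-,u_+)$ of real smooth $2\pi$-periodic functions and a real $2\times2$ matrix $\mathsf E$ such that
$$L\mathbf u=-\mathbf u\mathsf E,\qquad \mathsf E\to2\,\mathrm{Id},\qquad u_\pm/W\to\chi_\pm/W_\infty\ \text{ uniformly}.$$
Since $\mathbf u=(e^L\mathbf u)e^{\mathsf E}$, estimate (11) gives $|\mathbf u|\le CWe^{-cD}$.

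**Lemma 8.** *With $U=We^{-cD}$ for a sufficiently small $c$,*
$$|\partial_y^k\mathbf u|\le C_k\delta^{-k}\langle y\rangle^{-k-1}U\quad(k\ge1),\qquad |\partial_\varphi^k\mathbf u|\le C\delta^{-k}U\quad(1\le k\le4).$$

*Proof.* Near a point with $|y|\le2$, rescale $y$ by the length $\delta/D$. The equation then has leading coefficient $1$, and its other coefficients are bounded with all derivatives. Interior estimates give the bounds with an extra factor $D^k$, which is absorbed by decreasing $c$.

For $|y|\ge2$, put $\mathbf v_k=\partial_y^k\mathbf u$. Differentiating the equation gives
$$\delta^2\mathbf v_k'+(y^2-1)\mathbf v_k=\mathbf r_k:=-\mathbf v_{k-1}\big(\mathsf E+2(k-1)y\big)-(k-1)(k-2)\mathbf v_{k-2}.$$
Let $V=y^3/3-y$. Then
$$\mathbf v_k(y)=e^{(V(y_0)-V(y))/\delta^2}\mathbf v_k(y_0)+\delta^{-2}\int_{y_0}^ye^{(V(z)-V(y))/\delta^2}\mathbf r_k(z)\,dz .$$
Take $y_0=2$ if $y\ge2$, and $y_0=-\infty$ if $y\le-2$. In the latter case the first term vanishes, because $\mathbf v_k$ is bounded.

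On these intervals $V(y)-V(z)\ge c(y-z)y^2$, whereas $\log U$ is $C/\delta$-Lipschitz. Inductively, $\mathbf r_k=O(\delta^{1-k}|y|^{1-k}U)$. The first bound follows.

Finally, let $X=(y^2-1)\partial_y=-2\cos\varphi\,\partial_\varphi$. We have
$$X^k\mathbf u=-(X^{k-1}\mathbf u)\mathsf E-\delta^2X^{k-1}\mathbf v_2,\qquad X^{k-1}\mathbf v_2=O(\delta^{-k-1}|y|^{k-4}U).$$
Since $|\cos\varphi|\ge3/5$ for $|y|\ge2$, the second bound follows. ∎

By Theorem 2(a), the eigenvalues $E,\bar E$ of $\mathsf E$ are not real.

**Proposition 9.** *We have $|\operatorname{Im}E|=\exp\big(-\frac4{3\delta^2}+O(1/\delta)\big)$. Moreover, $\mathsf E$ is diagonalized by a matrix with condition number at most $e^{C/\delta}$.*

*Proof.* By (4), after possibly exchanging $E$ and $\bar E$, there is an eigenfunction $u$ for $E$ whose derivative has only positive frequencies. The functions $u,\bar u$ span the same space as $u_-,u_+$. So we may normalize $u$ by $\operatorname{Re}u=u_+/w_+$.

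Put $\tilde u(\xi)=u(1+\delta\xi)$ for $\xi\in\mathbb R$. The weight satisfies
$$W/w_+\le C\exp\big(-c\operatorname{dist}(\varphi,\pi/2)/\delta\big).$$
With Lemma 8, this gives $\operatorname{Re}\tilde u'\to(e^{-\xi^2})'$ in $L^2(\mathbb R)$. Now $\tilde u'$ is twice the positive-frequency part of its real part. Hence $\tilde u'\to\Omega'$ in $L^2$, where
$$\Omega(\xi)=\pi^{-1/2}\int_0^\infty e^{-k^2/4+ik\xi}\,dk .$$

We have
$$\tilde u''+(2\xi+\delta\xi^2)\tilde u'+E\tilde u=0,\qquad \Omega''+2\xi\Omega'+2\Omega=0 .$$
These equations give $\tilde u\to\Omega$, first in distributions and then in $C^1_{\rm loc}$. Consequently
$$\operatorname{Im}\big(\tilde u'\,\overline{\tilde u}\big)(0)\to2/\sqrt\pi .\tag{17}$$

Next we compare the two bases. By Cauchy–Schwarz, $|u|\le C\delta^{-1/2}$ for $|y|\le2$. The matrix of values of $u_\pm/W$ at $y=-1+\delta$ and $y=1$ has an invertible limit. Thus the coefficients of $u$ in the basis $(u_-,u_+)$ are at most $e^{C/\delta}$ in modulus.

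Conversely, by (17), the coefficients of $u_\pm$ in the basis $(u,\bar u)$ are bounded by $C(|u_\pm|+\delta|\partial_yu_\pm|)$ evaluated at $y=1$. This is also at most $e^{C/\delta}$, which proves the bound on the condition number.

It follows that $|u|\le e^{C/\delta}$ and $|u_-|\le e^{C/\delta}|u|$ everywhere. In particular, $|u|\ge e^{-C/\delta}$ on $[-1+\delta,-1+2\delta]$. The maximum of $V$ on $(-\infty,1]$ is $V(-1)=2/3$, so
$$\int_{-\infty}^1|u|^2e^{V/\delta^2}dy=\exp\Big(\frac2{3\delta^2}+O(1/\delta)\Big).$$

Finally, multiply $\delta^2(e^{V/\delta^2}u')'=-Ee^{V/\delta^2}u$ by $\bar u$, integrate, and take imaginary parts. Since $V(1)=-2/3$, (17) gives
$$-\operatorname{Im}E\int_{-\infty}^1|u|^2e^{V/\delta^2}dy=\delta\,e^{-2/(3\delta^2)}\big(2/\sqrt\pi+o(1)\big).\qquad∎$$

Since $L_a=|a|^{1/2}L$ and $\delta^{-2}=|a|^{3/2}$, this also proves Theorem 2(c).

## 7. Proof of Theorem 3

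By (15) with $K=3$, the eigenvalue $\lambda_2$ is one of the two eigenvalues of $T$ in the cluster $(\omega,E)=(1,2)$. Let $\Pi$ be the real rank-two spectral projection of this cluster. Regard $\mathbf u$ as a function on $\mathbb S$, and define a real $2\times2$ matrix $\mathsf M$ by
$$Q\,\Pi\mathbf u=(\Pi\mathbf u)\,\mathsf M .$$
The eigenvalues of $\mathsf M$ are the $q$th powers of those in the cluster.

**Proposition 10.** *Along a subsequence,*
$$\mathsf M=e^{-\nu\mathsf E}+\nu^2\Big(\operatorname{diag}(d_-,-d_+)+o(1)+O(\ell e^{-c/\delta})\Big),\tag{18}$$
*where $d_\pm$ are real constants with $d_-+d_+=2\mathcal S/(3B^2)$.*

*Proof.* Write $\Pi u=\pi_-(u)\Pi u_-+\pi_+(u)\Pi u_+$. By Section 5, the functionals $\pi_\pm$ are uniformly bounded for the norm $\sup|u|/W$. After conjugation by the weights, they converge in norm to (16).

Let $\mathbf R=Q\mathbf u-\mathbf ue^{-\nu\mathsf E}$. The matrix $\mathsf M-e^{-\nu\mathsf E}$ has entries $\pi_i(R_k)$, for $i,k\in\{-,+\}$. By (9) and Lemma 8,
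$$|\mathbf R|\le C\nu\rho\,We^{-cD}.\tag{19}$$

*The region $|y|>2$.* By (14), the matrices $\mathsf M^{-m}$ are uniformly bounded for $m<m_1$. Moreover,
$$\pi_i(u)=\sum_k\pi_k\Big(\frac1{m_1}\sum_{m<m_1}(\mathsf M^{-m})_{ik}\,Q^mu\Big).$$
So (10) gives $|\pi_i(u)|\le C\nu\ell$ whenever $|u|\le\rho W$. In this region $D\ge c/\delta$. By (19), it contributes $O(\nu^2\ell e^{-c/\delta})$.

*The region $|y|\le2$.* Here $\rho\le C\nu$, so $\nu^{-2}|\mathbf R|/W\le Ce^{-cD}$. It therefore suffices to find the limit of $\nu^{-2}\mathbf R/w_\pm$ on compact subsets of each line $(j,\pm)$.

The multipliers of the repelling and attracting orbits are $c_\pm=1\pm2\nu G(\pm\nu)$. Pass to a subsequence along which
$$G(\pm\nu)=1+\nu k_\pm+o(\nu).$$
We may also assume that the left side of (7) at the fixed point $(j,\pm)$ equals $2\delta^2\nu^3(1+\nu l+o(\nu))$, for a constant $l=l_{j,\pm}$. On a compact $\xi$-interval, $s$ varies by $O(\nu\delta)=o(\nu)$, so both expansions hold throughout the interval.

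Put $\beta=\pm2\xi+\delta\xi^2$, so that $L=\partial_\xi^2+\beta\partial_\xi$. Let $\Xi$ be the increment under $Q$ of the affine coordinate $\xi$. By (1),
$$\begin{aligned}
\mathbb E\Xi&=\nu\beta+\nu^2k_\pm\beta+o(\nu^2),&\qquad \mathbb E\Xi^2&=2\nu+\nu^2(2l+\beta^2)+o(\nu^2),\\
\mathbb E\Xi^3&=6\nu^2\beta+o(\nu^2),& \mathbb E\Xi^4&=12\nu^2+o(\nu^2),
\end{aligned}$$
and $\mathbb E|\Xi|^5=o(\nu^2)$. The non-Gaussian errors here are at most $O(\varepsilon\sqrt\nu)=O(\delta\nu^2)$, which is $o(\nu^2)$ because $\delta\to0$.

The event $|\Xi|>1$ has probability $O(e^{-c/\nu})$. Its contribution to $Q\mathbf u/w_\pm$ is negligible by Cauchy–Schwarz and the bound $Q(W^2)\le CW^2$.

Compare the Taylor expansion of $Q\mathbf u$ with
$$\mathbf ue^{-\nu\mathsf E}=\mathbf u+\nu L\mathbf u+\tfrac12\nu^2L^2\mathbf u+O(\nu^3|\mathbf u|),$$
where
$$L^2=\partial_\xi^4+2\beta\partial_\xi^3+(\beta^2+2\beta')\partial_\xi^2+(\beta\beta'+\beta'')\partial_\xi .$$
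The third and fourth derivatives cancel, leaving
$$\nu^{-2}\mathbf R=\big(k_\pm\beta-\tfrac12\beta\beta'-\tfrac12\beta''\big)\partial_\xi\mathbf u+(l-\beta')\partial_\xi^2\mathbf u+o(w_\pm).$$
By Lemma 8, $\mathbf u/w_\pm\to\boldsymbol\chi=(\chi_-,\chi_+)$ locally with all derivatives. Thus
$$\nu^{-2}\mathbf R/w_\pm\to d_\pm\,\xi\boldsymbol\chi'+(l\mp2)\boldsymbol\chi'',\qquad d_\pm=\pm2k_\pm-2 .$$
Applying the functionals (16) gives $\operatorname{diag}(d_-,-d_+)$.

Finally, $\log c_\pm=\pm2\nu+\nu^2d_\pm+o(\nu^2)$. On the other hand, direct multiplication gives
$$c_+c_-=1+4\nu^2\big(G'(0)-1\big)+o(\nu^2).$$
The quantity $6(G'(0)-1)$ tends to the Schwarzian of $F_0$ in the coordinate $s$, which is $\mathcal S/B^2$. Hence $d_-+d_+=2\mathcal S/(3B^2)$. ∎

**Proof of Theorem 3.** Suppose that one of the two assertions fails. Then for each $n$ it has a counterexample with $C=n$ and $\varepsilon,|\mu|<1/n$. Pass to a subsequence lying in regime I or II.

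Regime I can only occur for assertion (i). There $\lambda_2$ is non-real by Theorems 1 and 2(a), so there is no counterexample. We may therefore assume regime II and (18). The constants below do not depend on $n$. With $z=\delta^{-2}=|a|^{3/2}$, we have
$$\ell=\tfrac23\Lambda-\tfrac13\log z+O(1).$$

(i) Here $z\le\frac12\Lambda-n\sqrt\Lambda$. Apply the Bauer–Fike theorem to (18), using Proposition 9. Each eigenvalue of $\mathsf M$ lies within $\nu^2\ell e^{C/\delta}$ of $e^{-\nu E}$ or its conjugate. Moreover,
$$\log\frac{\nu^2\ell e^{C/\delta}}{\nu|\operatorname{Im}E|}\le\tfrac43z-\tfrac23\Lambda+C\sqrt\Lambda\to-\infty .$$
Since $|\operatorname{Im}e^{-\nu E}|\sim\nu|\operatorname{Im}E|$, both eigenvalues of $\mathsf M$ are non-real. Hence $\lambda_2$ is non-real, a contradiction.

(ii) Here $z\ge\frac12\Lambda+n\sqrt\Lambda$. Then $\ell e^{-c/\delta}\to0$, and
$$\log\frac{\nu|\operatorname{Im}E|\,e^{C/\delta}}{\nu^2}\le-\tfrac43z+\tfrac23\Lambda+C\sqrt z\to-\infty .$$
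By Proposition 9, $e^{-\nu\mathsf E}=\operatorname{Re}(e^{-\nu E})\,\mathrm{Id}+o(\nu^2)$. By (18), the characteristic polynomial of the real matrix $\mathsf M$ has discriminant
$$\nu^4\Big(\Big(\frac{2\mathcal S}{3B^2}\Big)^2+o(1)\Big)>0 .$$
So the eigenvalues of $\mathsf M$ are real, distinct and close to $1$. The same holds for their $q$th roots near $1$. Hence $\lambda_2$ is real and simple, a contradiction. ∎

## 8. Fixed hyperbolic parameters

The passage from pseudospectrum to spectrum was left aside in [11]. The weighted argument above supplies it for diffeomorphisms.

**Proposition 11.** *Fix $f$ with rotation number $p/q$ and only hyperbolic periodic orbits, and assume (H1). As $\varepsilon\to0$, the spectrum of $T$ converges away from $0$, with multiplicities, to the following list: all $q$th roots of $c^n$, $n\ge0$, for each attracting orbit with multiplier $c$, and all $q$th roots of $c^{-n}$, $n\ge1$, for each repelling orbit with multiplier $c$.*

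*Proof.* Let $\Psi_0$ equal $0$ at the attracting periodic points and $1$ at the repelling ones, and be linear in between. Put $\Psi=\sum_{i<q}\Psi_0\circ f^i$. Then $\Psi\circ f-\Psi\le-c_1d$, where $d$ is the distance to the periodic set and $c_1>0$. Since $\Psi$ is Lipschitz, the weight $W=e^{\Psi/\varepsilon}$ satisfies
$$T(W^i)\le CW^ie^{-c_1d/\varepsilon}\qquad(i=1,2).$$

Use the coordinate $\xi=(\theta-\theta_*)/\varepsilon$ at the nearest periodic point $\theta_*$. By (H1), one step converges in total variation to
$$\xi\mapsto f'(\theta_*)\xi+\sigma(\theta_*)N(0,1),$$
landing on the line of $f(\theta_*)$. The normalized weights converge to weights that grow exponentially on attracting lines and decay exponentially on repelling lines. Step 3 of Proposition 7 gives norm convergence to this linear Gaussian chain, whose weighted operator is compact.

On each line, the $q$th power of that operator has the simple eigenvalues $c^n$ or $c^{-n-1}$, $n\ge0$. This follows from Mehler's formula and the moment argument of Section 5. The operator permutes the $q$ lines of each orbit cyclically, so each $q$th root occurs once. ∎
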